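\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wt}{wt}

\title{Ranks and kernels of nonbinary perfect codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rank and kernel problem asks for all pairs (rank, dimension of the kernel) that occur for $1$-perfect codes of a given length. Its solution is known for binary codes. We determine these pairs over $\FF_q$, $q\ge3$, for the lengths $(q^m-1)/(q-1)$, $m\ge4$. The answer is complete if $m\ge q-1$, if $q\le7$, and if $q=d^e$ with $d,e\ge3$; for each of the other $q$ and $m\ge4$, one pair remains undecided. For the variant of the problem in which the kernel is replaced by the group of all periods, we obtain a complete answer for all non-prime $q$ and all $m\ge4$.

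\medskip\noindent
\emph{Keywords:} perfect codes, rank, kernel, one-weight codes, switching, tilings

\noindent
\emph{2020 MSC:} 94B25, 05B45, 51E22
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $q=p^r\ge3$ is a power of a prime~$p$, and $\theta_m=(q^m-1)/(q-1)$. A set $C\subset\FF_q^n$ is a \emph{perfect code} if the Hamming balls of radius~$1$ centered at its words partition~$\FF_q^n$. In this case, $n=\theta_m$ and $|C|=q^{n-m}$ for some~$m$. All perfect codes below contain the zero word. The \emph{rank} of~$C$ is the dimension of its linear span~$\langle C\rangle$. The \emph{periods} of~$C$ form the additive group
$$\per(C)=\{z\in\FF_q^n:\ C+z=C\},$$
also called the \emph{$p$-kernel}, and the \emph{kernel} $\ker(C)$ is the largest $\FF_q$-subspace of~$\per(C)$. We call a perfect code $C$ an \emph{$(m,s,\delta)$-code} if
$$n=\theta_m,\qquad \rank(C)=n-m+s,\qquad \dim\ker(C)=n-m-\delta .$$
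We refer to $s$ as the \emph{excess} of~$C$ and to $\ind(C)=|C|/|\per(C)|$ as its \emph{index}. The Hamming codes are the $(m,0,0)$-codes. For all other perfect codes, $1\le s\le m$ and $\delta\ge1$; those with $s=m$ are said to have \emph{full rank}. The rank and kernel problem has two versions, which coincide for prime~$q$.

\begin{problem}\label{pr:ker}
Find all pairs $(s,\delta)$ such that an $(m,s,\delta)$-code over $\FF_q$ exists.
\end{problem}
\begin{problem}\label{pr:per}
Find all pairs (excess, index) of perfect codes of length $\theta_m$ over $\FF_q$.
\end{problem}

For binary codes, the possible ranks were found by Etzion and Vardy~\cite{EV94}, and the possible kernel dimensions by Phelps and LeVan~\cite{PL}. The question about pairs was posed in~\cite{EV98}. It was answered for large lengths in~\cite{PV-bin,ASH}, and the last small cases were closed in~\cite{OV,Heden31}.

For $q\ge3$, all possible ranks are known~\cite{FG,PV-q,Romanov,Krotov}. Phelps, Rif\`a, and Villanueva~\cite{PRV} studied kernels and $p$-kernels; they constructed codes with various kernel dimensions and bounded the dimension of the kernel in terms of the rank. Krotov~\cite{Krotov} constructed $(m,m,m)$-codes for all $m\ge3$. For ternary codes of length~$13$, the pairs with kernel dimension at least~$3$ were determined, with the help of a computer, in~\cite{SK,Krotov}. As far as we know, neither problem has been solved for any $q\ge3$ and $m\ge4$.

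We prove that for $m\ge4$ and $1\le s\le m$, the inequalities
\begin{equation}\label{eq:main}
 s+\delta\le q^\delta-1
 \qquad\mbox{and}\qquad
 \delta\le\theta_m-\theta_{m-s}-m
\end{equation}
are necessary and sufficient for the existence of an $(m,s,\delta)$-code, apart from two cases of full rank (Theorem~\ref{th:main}). In the first case, $q=3$ and $\delta=2$, there are no codes. The second case, $\delta=1$, is allowed by~\eqref{eq:main} only for $m\le q-2$. Here the answer depends on the field, and we find it only for some~$q$ (Theorem~\ref{th:delta1}). So, Problem~\ref{pr:ker} is solved over every field for all but finitely many lengths. For non-prime~$q$ and $m\ge4$, Problem~\ref{pr:per} is solved with no undecided cases (Theorem~\ref{th:per}).

In Section~\ref{s:spec}, we express the kernel through the Fourier spectrum and extract words of the kernel from the dual one-weight code. Section~\ref{s:nec} contains the necessary conditions. Section~\ref{s:constr} gives short codes, a lengthening construction for large kernels, and a switching construction for small ones. These parts are put together in Section~\ref{s:char}.

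\section{The spectrum and the dual one-weight code}\label{s:spec}

We identify a word $w$ with the linear functional $x\mapsto w\cdot x$ and write $e_i$ for the unit vectors. Fix a nontrivial additive character $\psi$ of~$\FF_q$. For a nonempty $X\subset\FF_q^n$, let
$$\widehat X(w)=\sum_{x\in X}\psi(w\cdot x),\qquad \spec(X)=\{w:\ \widehat X(w)\ne0\},$$
and let $\Lambda(X)$ be the additive group generated by $\spec(X)$. A word $z$ is a period of~$X$ if and only if $\psi(w\cdot z)=1$ for all $w\in\spec(X)$. Thus $\Lambda(X)$ and $\per(X)$ are the annihilators of each other with respect to $\psi(w\cdot z)$, and
\begin{equation}\label{eq:dual}
 |\per(X)|\cdot|\Lambda(X)|=q^n,\qquad \ker(X)=\spec(X)^\perp .
\end{equation}
The spectrum of a coset of an additive group is the annihilator of that group. The next fact is the case of radius~$1$ of Lloyd's theorem.

\begin{lemma}\label{l:lloyd}
If $C$ is a perfect code of length $\theta_m$, then all nonzero words of $\spec(C)$ have weight~$q^{m-1}$.
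\end{lemma}
\begin{proof}
The transform of the ball centered at $0$ equals $1+n(q-1)-q\wt(w)=q^m-q\wt(w)$. Its product with $\widehat C(w)$ is the transform of the whole space, which vanishes for $w\ne0$.
\end{proof}

In particular, the dual $C^\perp\subset\spec(C)$ is a one-weight code. Such codes correspond to uniform coverings of the points of a projective space.

\begin{lemma}[\cite{Bonisoli}; for this form, see {\cite[Lemma~1]{KM}}]\label{l:bon}
If all nonzero words of a linear code of dimension $c\ge1$ have weight~$d$, then every $1$-subspace of $\FF_q^c$ is spanned by exactly $d/q^{c-1}$ columns of its generator matrix.
\end{lemma}

\begin{proposition}\label{p:lower}
The kernel of a perfect code $C$ of length $\theta_m$ and excess $s\ge1$ has dimension at least~$\theta_{m-s}$.
\end{proposition}
\begin{proof}
We can assume that $c=m-s\ge1$. Let $G$ be a generator matrix of~$C^\perp$, and let $g_1,\ldots,g_{\theta_c}$ span the $1$-subspaces of~$\FF_q^c$. Denote by $I_l$ the set of positions~$i$ such that the $i$th column of~$G$ is $\lambda_ig_l$ for some $\lambda_i\ne0$. By Lemmas~\ref{l:lloyd} and~\ref{l:bon}, $|I_l|=q^s$. The $\theta_c$ words $z_l=\sum_{i\in I_l}\lambda_i^{-1}e_i$ are linearly independent. By~\eqref{eq:dual}, it suffices to check that they are orthogonal to every $w\in\spec(C)$.

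If $w=uG\in C^\perp$, then $w\cdot z_l=q^s(u\cdot g_l)=0$. Let $w\notin C^\perp$. For every $u\in\FF_q^c$, the word $w+uG$ is nonzero and lies in $\spec(C)$, so the number of its zeros does not depend on~$u$. This means that the function
$$u\mapsto\sum_l N_l(u\cdot g_l),\qquad\mbox{where } N_l(t)=|\{i\in I_l:\ w_i+\lambda_it=0\}|,$$
is constant. The Fourier transform of the $l$th summand is supported on $\langle g_l\rangle$, and these subspaces meet only at~$0$. Hence each $N_l$ is constant. Therefore $w_i/\lambda_i$, $i\in I_l$, takes every value $q^{s-1}$ times. As $q>2$, the sum of all elements of $\FF_q$ is zero, and so $w\cdot z_l=0$.
\end{proof}

\section{Necessary conditions}\label{s:nec}

\subsection{General bounds}

\begin{proposition}\label{p:nec}
Every $(m,s,\delta)$-code with $s\ge1$ satisfies~\eqref{eq:main}.
\end{proposition}
\begin{proof}
The code consists of its kernel and $q^\delta-1$ other cosets of the kernel. So, $s+\delta=\rank(C)-\dim\ker(C)\le q^\delta-1$. The second inequality is Proposition~\ref{p:lower}.
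\end{proof}

\begin{remark}
We claim no novelty for Proposition~\ref{p:nec}. Bounds of this kind were obtained in~\cite{EV98,PV-bin} for binary codes and in~\cite{PRV} for $q$-ary codes; see also~\cite[Corollary~1]{SK}.
\end{remark}

\subsection{Codes of full rank with a large kernel}

\begin{lemma}\label{l:red}
Suppose that an $(m,m,\delta)$-code exists. Let $Q=q^\delta$, and let $M\subset\FF_q^Q$ be the hyperplane of words with zero sum. Then there is a code $R\subset M$ of size $q^{Q-1-\delta}$ and minimum distance at least~$3$ that is a union of $1$-subspaces and spans~$M$.
\end{lemma}
\begin{proof}
Let $c_1=0,c_2,\ldots,c_Q$ represent the cosets of $K=\ker(C)$ in the given code~$C$. Since $C$ has full rank and $c_1=0$, the linear map
$$\phi:M\to\FF_q^n/K,\qquad \phi(x)=x_1c_1+\cdots+x_Qc_Q+K,$$
is onto. Let $U$ be the image in $\FF_q^n/K$ of the ball centered at~$0$. It is a union of $1$-subspaces, has size~$q^m$, and spans the space $\FF_q^n/K$ of dimension $m+\delta$. Hence $R=\phi^{-1}(U)$ is a union of $1$-subspaces, has the required size, and spans~$M$. If two words of $R$ are at distance less than~$3$, then they differ by $\lambda(e_a-e_b)$, $\lambda\ne0$, $a\ne b$. Then $c_a-c_b$ is congruent modulo~$K$ to a word of weight at most~$2$, which is impossible in a perfect code.
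\end{proof}

\begin{proposition}\label{p:ternary}
For $q=3$, there are no $(m,m,2)$-codes.
\end{proposition}

For $m=3$, this is a known consequence of~\cite{OS}, see~\cite{Krotov}.

\begin{proof}
Otherwise, we have a code $R\subset M\subset\FF_3^9$ of size $3^6$ as in Lemma~\ref{l:red}. We write $\one_X$ for the characteristic vector of a set $X$ of positions, $\one$ for the all-one word, and $[\,\cdot\,]$ for the indicator of a condition.

The words of $R$ have $18\cdot3^6=3^9-3^8$ distinct neighbors, so every word outside~$M$ has exactly one neighbor in~$R$. As in Lemma~\ref{l:lloyd}, it follows that every nonconstant $w\in\spec(R)$ has weight~$6$. The same applies to $w\pm\one$, so $w$ takes each value three times. By~\eqref{eq:dual}, $\one$ is a period of~$R$. Further, the neighbor of $e_a+e_b$ in $R$ is $e_a+e_b+e_c$ for some $c\ne a,b$. Thus the triples $L$ with $\one_L\in R$ form a Steiner triple system on nine points, that is, the affine plane of order~$3$. We call them lines.

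For a line $L$, let $g_L(x)$ be the number of words of $R$ that agree with $x$ outside~$L$. Any two such words differ by $\pm\one_L$; in particular, $g_L(0)=3$. Up to sign, there are ten words $w=\one_X-\one_Y$, where $\{X,Y\}$ is a partition of the complement of $L$ into two triples. Since $R=-R$, Fourier inversion gives
$$g_L(x)=1+\sum_w c_w\big(3[w\cdot x=0]-1\big),\qquad c_w=3^{-6}\widehat R(w),$$
where $w$ runs over these ten words. From $g_L(0)=3$ we find $\sum c_w=1$, and so $g_L(x)=\sum_w3c_w[w\cdot x=0]$. Among the ten words, only $w=\one_X-\one_Y$ is orthogonal to~$\one_X$. Hence the numbers $3c_w=g_L(\one_X)$ are nonnegative integers with sum~$3$. Let $L'$ and $L''$ be the lines parallel to~$L$, and let $w_L=\one_{L'}-\one_{L''}$. The codewords $\one_{L'}$ and $\one-\one_{L''}$ agree outside~$L$, so $3c_{w_L}\ge2$. Therefore,
\begin{equation}\label{eq:gL}
 g_L(x)=2[w_L\cdot x=0]+[u_L\cdot x=0]
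\end{equation}
for one of the ten words~$u_L$. Here $u_L\ne\pm w_L$, since otherwise $w_L$ is orthogonal to~$R$, and $R$ does not span~$M$.

By~\eqref{eq:gL}, exactly $2\cdot3^4=162$ words of $R$ are not orthogonal to~$w_L$. Up to sign, the restriction of $w_L$ to $M$ depends only on the parallel class of~$L$. The four resulting functionals are pairwise independent and span a space of dimension~$2$. So, a word of $R$ is orthogonal either to all four or to exactly one of them. If $n_i$ words are orthogonal only to the $i$th functional, then any three of $n_1,\ldots,n_4$ sum to $162$, and each equals~$54$.

Now fix a line $J$, and let $L$ be any line not parallel to~$J$. By the previous paragraph, there is $z\in R$ with $w_L\cdot z=0$ and $w_J\cdot z\ne0$. By~\eqref{eq:gL}, $z'=z\pm\one_L$ belongs to $R$ for one of the signs. As $w_J\cdot\one_L=0$, we also have $w_J\cdot z'\ne0$. Since $g_J(z)$ and $g_J(z')$ are positive, \eqref{eq:gL} shows that $u_J$ is orthogonal to both $z$ and~$z'$. Thus $u_J\cdot\one_L=0$. Every point of $J'$ and every point of $J''$ lie on such a line~$L$, whose third point is in~$J$. So, $u_J$ has opposite values at these two points, and $u_J=\pm w_J$, a contradiction.
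\end{proof}

\begin{proposition}\label{p:seven}
For $q=7$, there are no $(m,m,1)$-codes.
\end{proposition}
\begin{proof}
Horak and Kim~\cite{HoK} proved that for a prime $p\le7$, every tiling of $\mathbb Z^{p-1}$ by translates of $\{0,e_1,\ldots,e_{p-1}\}$ is a lattice tiling. Let $R\subset M\subset\FF_7^7$ be as in Lemma~\ref{l:red}. The seven sets $R+e_a-e_1$ partition~$M$. In the basis $e_2-e_1,\ldots,e_7-e_1$ of~$M$, the preimage of $R$ in $\mathbb Z^6$ gives a tiling as above and contains~$0$. Hence $R$ is a subgroup and cannot span~$M$.
\end{proof}

\section{Constructions}\label{s:constr}

\subsection{Initial codes}

The first lemma uses an observation of Fraser and Gordon~\cite{FG}.

\begin{lemma}\label{l:iso}
For $q\ge4$, $m\ge2$, and $0\le s\le m$, there is an $(m,s,\delta)$-code with $\delta\le s$. If $q$ is not prime, it can be chosen to be an additive group.
\end{lemma}
\begin{proof}
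Let $\pi$ be a permutation of $\FF_q$ that fixes $0$ and is not of the form $t\mapsto ct$. We take $\pi(t)=t^p$ for non-prime~$q$ and a transposition of two nonzero elements for prime~$q$. Let $H$ be a Hamming code whose check matrix has independent first $m$ columns. Applying $\pi$ in the first $s$ positions, we get a perfect code~$C$, whose kernel includes $\{x\in H:\ x_1=\cdots=x_s=0\}$.

Since $H^\perp$ has minimum weight $q^{m-1}>s$, for each $i\le s$ some $x\in H$ agrees with $e_i$ in the first $s$ positions. For $w\in C^\perp$, the multiples of $x$ give an identity $w_i\pi(t)+ct=0$, $t\in\FF_q$, whence $w_i=0$. So, $C^\perp=\{w\in H^\perp:\ w_1=\cdots=w_s=0\}$, which has dimension $m-s$.
\end{proof}

\begin{lemma}\label{l:13}
For $q=3$, there are a $(3,2,2)$-code and a $(3,3,3)$-code.
\end{lemma}
\begin{proof}
The second code is given by~\cite[Corollary~1]{Krotov}. The first is obtained by concatenation, cf.~\cite{Romanov}. Let $W=\langle e_1,e_2\rangle\subset\FF_3^3$. Write the Hamming syndrome of $x\in\FF_3^{13}$ as $h_1(x)+h_2(x)$, where $h_1$ comes from the four columns in $W$ and $h_2$ from the nine others. Let $\pi$ be the permutation of $W$ that negates $\pm e_1$, $\pm e_2$ and fixes the other vectors, and let
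$$C=\{x:\ h_2(x)=\pi(h_1(x))\}.$$
A word $x\notin C$ is corrected by a unique change of one symbol, among the four positions if $h_2(x)\in W$ and among the nine otherwise. So, $C$ is perfect. It is the preimage of the graph of~$\pi$ under a linear map onto $W\times\FF_3^3$. This graph spans $W\times W$, so $\rank(C)=8+4$ and $\dim\ker(C)\ge8$. By~\eqref{eq:main}, $\delta=2$.
\end{proof}

The set $U$ in the next proof is of the kind used for nonlinear maximum rank distance codes in~\cite{CMP,DD}.

\begin{lemma}\label{l:norm}
If $q=d^e$ with $d,e\ge3$, then there is a $(2,2,1)$-code.
\end{lemma}
\begin{proof}
Let $N$ be the norm from $\FF_q$ to~$\FF_d$, and let $a\in\FF_d\setminus\{0,1\}$. Consider the following subsets of~$\FF_q^3$:
\begin{align*}
 V&=\{(t,t^d,t^{d^2}):\ t\in\FF_q\},\\
 U_1&=\{(x,y,z):\ x\ne0,\ N(y/x)=a,\ x^dz=y^{d+1}\},\\
 U_2&=\{(x,0,z):\ x=0\mbox{ or }N(z/x)\ne(-1)^ea\}.
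\end{align*}
The set $U=U_1\cup U_2$ has size $q^2$ and is a union of $1$-subspaces. We claim that no two of its elements differ by a nonzero element of the group~$V$. Two such elements cannot both lie in~$U_2$. The maps $\mathrm{diag}(t,t^d,t^{d^2})$, $t\ne0$, preserve $U_1$ and~$U_2$. So, we can assume that the two elements are $(x,y,z)\in U_1$ and $u=(x-1,y-1,z-1)$.

If $u\in U_1$, then $x^dz=y\,y^d$ and $x^d+z=y+y^d$. Hence $x^d\in\{y,y^d\}$ and $N(y/x)=1$, a contradiction. If $u\in U_2$, then $y=1$, $z=x^{-d}$, and $N(x)=1/a$, so $x\ne1$. The norm of
$(z-1)/(x-1)=-(x-1)^{d-1}x^{-d}$
is $(-1)^ea$, again a contradiction.

Thus each vector of $\FF_q^3$ has a unique representation in $U+V$. If the columns of a matrix $G$ represent the $q+1$ $1$-subspaces in~$U$, then $C=\{c:\ Gc\in V\}$ is a perfect code. Clearly, $U$ spans~$\FF_q^3$. So does~$V$, because $d^2<q$. Hence $C$ has full rank, and its kernel includes the null space of~$G$, of dimension $n-3$.
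\end{proof}

\subsection{Lengthening}\label{s:length}

Let $m\ge3$, $n=\theta_m$, and $n'=\theta_{m-1}$. We single out one position, numbered~$0$, and split the others into $n'$ \emph{blocks} of size~$q$. Let $\sigma:\FF_q^n\to\FF_q^{n'}$ list the sums over the blocks. A map
$$y(x)=y_0(x_0)+\sum_{i\ne0}y_ix_i$$
is \emph{admissible} if $y_0$ is an additive permutation of $\FF_q$ and the coefficients $y_i$ in each block are all distinct. For such a map, $\mu\in\FF_q^{n'}$, and $a\in\FF_q$, put
$$K(\mu,y,a)=\{x:\ \sigma(x)=\mu,\ y(x)=a\}.$$
These sets are special cases of the components in~\cite{Phelps,HeK}.

\begin{lemma}\label{l:comp}
\begin{itemize}
\item[\rm(i)] The balls centered at the words of $K(\mu,y,a)$ partition the set of all $x$ with $\wt(\sigma(x)-\mu)\le1$. In particular, if $C'$ is a perfect code of length~$n'$, then $\bigcup_{\mu\in C'}K(\mu,y_\mu,a_\mu)$ is a perfect code for any admissible $y_\mu$ and any $a_\mu$ with $a_0=0$.
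\item[\rm(ii)] The linear admissible maps span the space $A$ of all words with zero sum on each block. It has dimension $q^{m-1}$ and includes the space $B$ spanned by the block sums.
\end{itemize}
\end{lemma}
\begin{proof}
(i) If $\sigma(x)=\mu$, then only $x_0$ may be changed, and exactly one value of $x_0$ gives $y=a$. If $\sigma(x)=\mu+\lambda e_l$, $\lambda\ne0$, then we must subtract $\lambda$ in a position~$i$ of the $l$th block, and $y(x)-\lambda y_i=a$ for exactly one such~$i$.

(ii) Linear admissible maps lie in $A$ because $q>2$. Changing the coefficient of $x_0$ shows that $e_0$ is in their span. Interchanging two coefficients in a block shows the same for $e_i-e_{i'}$. Finally, $n-n'=q^{m-1}$, and $B\subset A$ because the blocks have size~$q$.
\end{proof}

In the next two lemmas, $C'$ is a perfect code of length $n'$ and excess $s-1$. The first of them uses the construction of Sch\"onheim~\cite{Schonheim}.

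\begin{lemma}\label{l:large}
Let $P$ be a subgroup of $\per(C')$ with $|C'|/|P|\ge3$. Suppose that representatives of the nonzero cosets of $P$ in $C'$ are linearly dependent modulo~$\langle P\rangle$. Then there is a perfect code $C$ of length~$n$, excess~$s$, and index $|C'|/|P|$. If $P$ is a subspace, then so is $\per(C)$.
\end{lemma}
\begin{proof}
One of the representatives, say $v$, lies in the span of $P$ and the others. So, the indicator $\lambda:C'\to\FF_q$ of $v+P$ is not the restriction of a linear functional. Hence its graph $\Gamma=\{(\mu,\lambda(\mu)):\ \mu\in C'\}$ has rank $\rank(C')+1$. Take a linear admissible~$y$, and let $C$ be the preimage of $\Gamma$ under the linear surjection $(\sigma,y)$. By Lemma~\ref{l:comp}, $C$ is perfect, and
$$\rank(C)=(n-n'-1)+\rank(C')+1=n-m+s.$$
Let $(z,b)$ be a period of~$\Gamma$. Since $\lambda$ takes the value $0$ more often than any other value, $b=0$. Then $z$ preserves $v+P$, and $z\in P$. So, $\per(\Gamma)=P\times\{0\}$, and $\per(C)$ is its preimage.
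\end{proof}

\begin{lemma}\label{l:medium}
If $r(n'-m+1)<j\le r(q^{m-1}-m)$, then there is a perfect code $C$ of length~$n$, excess~$s$, and index~$p^j$. If $r$ divides~$j$, then $\per(C)$ is a subspace.
\end{lemma}
\begin{proof}
Choose linear admissible $y^0,\ldots,y^T$, $T=q^{m-1}-n'-1$, that form a basis of $A$ modulo~$B$. As $e_0\in A\setminus B$, we can order them so that $e_0\notin B+\langle y^0,\ldots,y^{T-1}\rangle$. Write
$$j=r(n'-m+1+t)+\rho,\qquad 0\le\rho<r.$$
Then $0\le t\le T$, $(t,\rho)\ne(0,0)$, and $t<T$ if $\rho>0$. If $\rho>0$, we take a nilpotent $\FF_p$-linear map $\nu:\FF_q\to\FF_q$ of rank~$\rho$ and define one more admissible map $y^*(x)=y^0(x+\nu(x_0)e_0)$.

Assign $y^1,\ldots,y^t$, and also $y^*$ if $\rho>0$, to distinct nonzero words $\mu\in C'$, and assign $y^0$ to all other words. There are enough words, because $|C'|=q^{n'-m+1}\ge q^{m-1}>T$. Let $C=\bigcup_\mu K(\mu,y_\mu,0)$.

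The set $K(\mu,y_\mu,0)$ is a coset of the group $K(0,y_\mu,0)$. By the choice of the basis, different maps give different groups, and at least one of these groups occurs for only one~$\mu$. A period $z$ of $C$ permutes the sets $K(\mu,y_\mu,0)$ and must fix the one with this~$\mu$. So, $\sigma(z)=0$, and $z$ fixes all of them. Hence $\per(C)$ is defined by $\sigma(z)=0$, $y^0(z)=\cdots=y^t(z)=0$, and, if $\rho>0$, $\nu(z_0)=0$. Its size is $q^{n-n'-1-t}p^{-\rho}=|C|/p^j$.

The span of $C$ includes the hyperplane $K(0,y^0,0)$ of $\sigma^{-1}(0)$ and another subgroup of $\sigma^{-1}(0)$ of the same size. Thus $\langle C\rangle=\sigma^{-1}(\langle C'\rangle)$, and the excess is~$s$.
\end{proof}

Repeated lengthening, as in the binary case~\cite{EV98}, gives the following.

\begin{corollary}\label{c:iter}
Suppose that an $(m_0,s_0,\delta_0)$-code exists, where $m_0\ge2$ and $\delta_0\le3$. Let $m>m_0$ and $s=s_0+m-m_0$. Then an $(m,s,\delta)$-code exists whenever
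$$\max\{\delta_0,1\}\le\delta\le q^{m-1}-m\qquad\mbox{and}\qquad s+\delta\le q^\delta-1.$$
\end{corollary}
\begin{proof}
We use induction on~$m$ and first find an $(m-1,s-1,\delta')$-code $C'$ with $\delta'\le\delta$. For $m=m_0+1$, it is given. For larger~$m$, put $\delta'=\min\{\delta,\,q^{m-2}-m+1\}$. If $\delta'=\delta$, the induction hypothesis clearly applies. Otherwise, $\delta'\ge m-1\ge3$ and $s-1+\delta'\le2\delta'\le q^{\delta'}-1$, so it applies as well.

If $\delta>n'-m+1$, we use Lemma~\ref{l:medium} with $j=r\delta$. Otherwise, choose a subspace $P$ of $\ker(C')$ with $|C'|/|P|=q^\delta$. Its $q^\delta-1$ nonzero cosets in $C'$ span a space of dimension $s-1+\delta<q^\delta-1$ modulo~$P$, and Lemma~\ref{l:large} gives the required code.
\end{proof}

\subsection{Switching in several directions}\label{s:switch}

All codes of Section~\ref{s:length} have kernels of dimension at least~$\theta_{m-1}$. To get smaller kernels, we switch disjoint parts of a Hamming code in $s$ independent directions, as in~\cite{EV94,PL,PV-q}. However, the new parts will not in general be translates of the old ones; for ternary codes and one direction, such replacements occur in~\cite{SK}. We choose them so that the dimension of $\Lambda(C)$ grows by one at a time.

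Let $H$ be the Hamming code with check columns $h_1,\ldots,h_n\in\FF_q^m$, and let $b_1,\ldots,b_m$ be the standard basis of~$\FF_q^m$. We identify a functional $w$ on $\FF_q^n$ with the function on $\FF_q^m$ given by $w(\lambda h_l)=\lambda w_l$. These functions have a basis that consists of the monomials
$$v_1^{\alpha_1}\cdots v_m^{\alpha_m},\qquad 0\le\alpha_i\le q-1,\quad \alpha_1+\cdots+\alpha_m\equiv1\bmod q-1,$$
and $H^\perp=\langle v_1,\ldots,v_m\rangle$.

Fix~$i$. Rescaling the coordinates of $\FF_q^n$, which is a linear isometry, we can bring the columns to the form $b_i$ and $v+tb_i$, where $t\in\FF_q$ and $v$ takes $\theta_{m-1}$ values. This defines a special position and blocks as in Section~\ref{s:length}. We call the corresponding admissible maps \emph{$i$-admissible}; for example, $v_i$ is one of them. The spaces $A$ and $B$ of Lemma~\ref{l:comp} become
\begin{align*}
 A_i&=\{w:\ \textstyle\sum_tw(v+tb_i)=0\mbox{ for all }v\},\\
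 B_i&=\{w:\ w(v+tb_i)=w(v)\mbox{ for all }v,\,t\}.
\end{align*}
The space $A_i$ is spanned by the basis monomials with $\alpha_i<q-1$, and $B_i$ by those with $\alpha_i=0$. Put $D_i=B_i\cap A_1$. Counting monomials, we get
\begin{equation}\label{eq:dims}
 \dim(A_1+\cdots+A_s)=\theta_m-\theta_{m-s},\qquad \dim D_i\ge\theta_{m-1}-\theta_{m-2}=q^{m-2}.
\end{equation}
Also, $H^\perp\subset A_i$ and $D_i\cap H^\perp=\langle v_l:\ l\ne i\rangle$.

An \emph{$i$-cell} is a coset $Z$ of $H\cap D_i^\perp$ in~$H$. For an $i$-admissible $y$ and $a\in\FF_q$, let
$$Z(y,a)=\{x\in Z+D_i^\perp:\ y(x)=a\},$$
so that $Z=Z(v_i,0)$. Since $D_i\subset B_i$, the set $Z(y,a)$ is the union of the sets $K(\mu,y,a)$ over a collection of $\mu$ that depends only on~$Z$. By Lemma~\ref{l:comp}(i), in any perfect code that includes~$Z$, we can replace $Z$ by $Z(y,a)$, and the balls still partition the space. The syndromes of the new words lie in~$\langle b_i\rangle$.

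\begin{lemma}\label{l:cells}
If $m\ge4$, then there are disjoint sets $H_1,\ldots,H_m\subset H\setminus\{0\}$, of total size less than $|H|/2$, such that $H_i$ is a union of at least $q^{m-1}$ $i$-cells.
\end{lemma}
\begin{proof}
Take two copies of the family of $2$-subsets of $\{1,\ldots,m\}$ and join disjoint subsets. This bipartite graph is regular of positive degree, so it has a perfect matching. If $\{i,l\}$ is matched to $\{a,b\}$, $a<b$, put $f_{il}=f_{li}=v_av_b^{q-1}$. These monomials are distinct and nonlinear, and $f_{il}\in D_i\cap D_l$. Choose $\gamma\in\FF_q\setminus\{0,1\}$, and let
$$H_i=\{x\in H:\ f_{il}\cdot x=1\mbox{ for all }l>i,\ \ f_{il}\cdot x=\gamma\mbox{ for all }l<i\}.$$
The sets $H_i$ are disjoint and do not contain~$0$. The $m-1$ functionals that define $H_i$ are independent modulo~$H^\perp$. So, $|H_i|=q^{1-m}|H|$, and $mq^{1-m}<1/2$. The set $H_i$ consists of $q^{\dim D_i-2(m-1)}$ $i$-cells. It remains to use~\eqref{eq:dims} and $q^{m-2}\ge3(m-1)$.
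\end{proof}

\begin{proposition}\label{p:small}
Let $m\ge4$, $2\le s\le m$, and $r(q^{m-1}-m)\le j\le r(\theta_m-\theta_{m-s}-m)$. Then there is a perfect code $C$ of length~$\theta_m$, excess~$s$, and index~$p^j$. If $r$ divides~$j$, then $\per(C)$ is a subspace.
\end{proposition}
\begin{proof}
Write $j=r\delta+\rho$, $0\le\rho<r$. By~\eqref{eq:dual}, we need $|\Lambda(C)|=q^{m+\delta}p^\rho$. Let
$$\varepsilon=v_2\prod_{l\ne2}(1-v_l^{q-1})\in A_2\setminus A_1;$$
this functional reads the symbol in the special position for $i=2$. By Lemma~\ref{l:comp}(ii), $A_1+\cdots+A_s$ has a basis $y^1,\ldots,y^T$ modulo $A_1$ in which each element is $i$-admissible for some $i\le s$. Order it so that $\varepsilon\notin A_1+\langle y^1,\ldots,y^{T-1}\rangle$. By~\eqref{eq:dims}, for some $t\in\{0,\ldots,T\}$ the space
$$\Lambda^*=A_1+\langle y^1,\ldots,y^t\rangle$$
has dimension $m+\delta$. If $\rho>0$, then $t<T$ and $\varepsilon\notin\Lambda^*$.

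We start from $H$ and replace distinct $i$-cells of $H_i$, $i\le s$, one after another. Every code $C$ obtained in this way contains~$0$ and has more than half of its words in~$H$. Therefore $C\cap H$ spans~$H$ and meets its translate by any period of~$C$. Hence
\begin{equation}\label{eq:inv}
 H\subset\langle C\rangle,\qquad \per(C)\subset H,\qquad H^\perp\subset\Lambda(C).
\end{equation}

\emph{Step 1.} For each $i\le s$, replace one $i$-cell $Z_i$ by $Z_i(v_i,1)$. The new words have syndrome $b_i$ and will never be removed, while all syndromes stay in $\langle b_1,\ldots,b_s\rangle$. So, the excess equals $s$ from now on. At this moment, $Z_i(v_i,1)$ is the set of all codewords with syndrome~$b_i$. By~\eqref{eq:inv}, the periods of $C$ preserve this set and hence lie in~$D_i^\perp$. Conversely, the words of $H$ orthogonal to $D_1,\ldots,D_s$ are periods. Thus
$$\Lambda(C)=H^\perp+D_1+\cdots+D_s\subset\Lambda^*.$$

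The further replacements are controlled by the following claim.
\begin{itemize}
\item[$(*)$] \emph{Let $D_i\subset\Lambda(C)$, and let $C'$ be obtained from $C$ by replacing an $i$-cell $Z\subset H_i$ by $Z'=Z(y,0)$. If the group $G=\spec(Z')$ is not included in $\Lambda(C)$, then $\Lambda(C')=\Lambda(C)+G$.}
\end{itemize}
Indeed, $\widehat{C'}=\widehat C-\widehat Z+\widehat{Z'}$ and $\spec(Z)=H^\perp+D_i\subset\Lambda(C)$. It follows that $\Lambda(C')\subset\Lambda(C)+G$ and $G\setminus\Lambda(C)\subset\spec(C')$. A group is generated by the complement of any proper subgroup, so $G\subset\Lambda(C')$. As $D_i\subset G$, we see from~\eqref{eq:inv} that $\spec(Z)\subset\Lambda(C')$ too. Now $\widehat C=\widehat{C'}+\widehat Z-\widehat{Z'}$ gives $\Lambda(C)\subset\Lambda(C')$, which proves~$(*)$.

\emph{Step 2.} The space $\Lambda^*$ is spanned by linear $i$-admissible maps with $i\le s$. As long as $\Lambda(C)\ne\Lambda^*$, choose such a map $y\in\Lambda^*\setminus\Lambda(C)$ and replace an unused $i$-cell $Z$ by $Z(y,0)$. Here $G=D_i+\langle y\rangle$, so by~$(*)$ the subspace $\Lambda(C)$ turns into $\Lambda(C)+\langle y\rangle$. Each replacement of an $i$-cell increases $\dim(\Lambda(C)\cap A_i)$, which lies between $m$ and~$q^{m-1}$. So, this step uses at most $q^{m-1}-m$ cells of~$H_i$. Steps~1 and~3 use at most two more, and Lemma~\ref{l:cells} provides enough. We end with $\Lambda(C)=\Lambda^*$, which completes the proof if $\rho=0$.

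\emph{Step 3.} If $\rho>0$, take a nilpotent $\FF_p$-linear map $\nu:\FF_q\to\FF_q$ of rank~$\rho$. The map $y(x)=v_2\cdot x+\nu(\varepsilon\cdot x)$ is $2$-admissible. Replace an unused $2$-cell $Z$ by $Z(y,0)$. In this case,
$$G=D_2+\{\lambda v_2+\nu^*(\lambda)\varepsilon:\ \lambda\in\FF_q\},$$
where $\nu^*$ is defined by $\psi(\nu^*(\lambda)u)=\psi(\lambda\nu(u))$ and also has rank~$\rho$. Since $\varepsilon\notin\Lambda^*$, claim~$(*)$ gives $\Lambda(C)=\Lambda^*+\nu^*(\FF_q)\varepsilon$, of size $q^{m+\delta}p^\rho$.
\end{proof}

\section{Characterization of the parameters}\label{s:char}

\subsection{Rank and kernel}

\begin{theorem}\label{th:main}
Let $q\ge3$, $m\ge4$, $1\le s\le m$, $\delta\ge1$, and $(s,\delta)\ne(m,1)$. A perfect code of length $n=\theta_m$ over $\FF_q$ with rank $n-m+s$ and kernel of dimension $n-m-\delta$ exists if and only if
$$s+\delta\le q^\delta-1,\qquad \delta\le\theta_m-\theta_{m-s}-m,\qquad\mbox{and}\qquad(q,s,\delta)\ne(3,m,2).$$
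\end{theorem}
\begin{proof}
\emph{Only if.} This follows from Propositions~\ref{p:nec} and~\ref{p:ternary}.

\emph{If.} When $\delta>q^{m-1}-m$, the second inequality forces $s\ge2$, and we use Proposition~\ref{p:small} with $j=r\delta$. When $\delta\le q^{m-1}-m$, we use Corollary~\ref{c:iter} with the following initial code.
\begin{itemize}
\item For $s\le m-2$, take the Hamming code of length $\theta_{m-s}$.
\item For $s=m-1$ and $q\ge4$, take the $(2,1,1)$-code from Lemma~\ref{l:iso}.
\item For $s=m-1$ and $q=3$, the first inequality implies $\delta\ge2$. Take the $(3,2,2)$-code from Lemma~\ref{l:13}.
\item For $s=m$ and $q\ge4$, we have $\delta\ge2$. Take the $(2,2,\delta_0)$-code, $\delta_0\le2$, from Lemma~\ref{l:iso}.
\item For $s=m$ and $q=3$, we have $\delta\ge3$. Take the $(3,3,3)$-code from Lemma~\ref{l:13}.\qedhere
\end{itemize}
\end{proof}

In particular, full-rank perfect codes with trivial kernel exist for all $q\ge3$ and $m\ge4$. It remains to consider the pair excluded from Theorem~\ref{th:main}.

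\begin{theorem}\label{th:delta1}
Let $m\ge4$. If $m\ge q-1$ or $q\le7$, then there are no $(m,m,1)$-codes. If $m\le q-2$ and $q=d^e$ with $d,e\ge3$, then an $(m,m,1)$-code exists.
\end{theorem}
\begin{proof}
By~\eqref{eq:main}, such a code has $m\le q-2$, and so $q\ge7$. The case $q=7$ is Proposition~\ref{p:seven}. The second claim follows from Lemma~\ref{l:norm} and Corollary~\ref{c:iter}.
\end{proof}

Table~\ref{t:small} shows the resulting lists for $m=4$ and the smallest fields.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c||c|c|c|c|c|}
\hline
$q$ & $n$ & rank $n-4$ & rank $n-3$ & rank $n-2$ & rank $n-1$ & rank $n$\\
\hline\hline
$3$ & $40$ & $36$ & $13$--$35$ & $4$--$34$ & $1$--$34$ & $0$--$33$\\
$4$ & $85$ & $81$ & $21$--$80$ & $5$--$80$ & $1$--$79$ & $0$--$79$\\
$5$ & $156$ & $152$ & $31$--$151$ & $6$--$151$ & $1$--$151$ & $0$--$150$\\
$7$ & $400$ & $396$ & $57$--$395$ & $8$--$395$ & $1$--$395$ & $0$--$394$\\
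\hline
\end{tabular}
\caption{All kernel dimensions of perfect codes of length $\theta_4$, by rank}\label{t:small}
\end{table}

For $m\ge4$, only the following part of Problem~\ref{pr:ker} is left open.

\begin{problem}\label{pr:left}
Let $q\ge8$ be a prime power not of the form $d^e$, $d,e\ge3$, and let $4\le m\le q-2$. Is there an $(m,m,1)$-code over $\FF_q$?
\end{problem}

Horak and Kim~\cite{HoK} conjectured that their theorem on lattice tilings holds for all primes. By the proof of Proposition~\ref{p:seven}, this would give a negative answer for prime~$q$.

\subsection{Rank and \texorpdfstring{$p$}{p}-kernel}

\begin{theorem}\label{th:per}
Let $q=p^r$, $r\ge2$, $m\ge4$, and $1\le s\le m$. A perfect code $C$ of length $n=\theta_m$ over $\FF_q$ with rank $n-m+s$ and exactly $|C|/p^j$ periods exists if and only if
$$0\le j\le r(\theta_m-\theta_{m-s}-m)\qquad\mbox{and}\qquad p^j\ne2.$$
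\end{theorem}
\begin{proof}
\emph{Only if.} The upper bound follows from Proposition~\ref{p:lower}. If $p^j=2$, then $C$ is the union of a subgroup of an elementary abelian $2$-group and one of its cosets. So, $C$ is a group and has index~$1$, a contradiction.

\emph{If.} For $j=0$, we use Lemma~\ref{l:iso}. For $j>0$, the same lemma gives a perfect code $C'$ of length $n'=\theta_{m-1}$ and excess $s-1$ that is an additive group. If $j\le r(n'-m+1)$, choose a subgroup $P$ of index $p^j\ge3$ in~$C'$. In $C'/P$, some nonzero element is the sum of two nonzero elements, possibly equal, so Lemma~\ref{l:large} applies. The values $r(n'-m+1)<j\le r(q^{m-1}-m)$ are covered by Lemma~\ref{l:medium}. Larger values occur only for $s\ge2$ and are covered by Proposition~\ref{p:small}.
\end{proof}

\begin{remark}
The lengths $\theta_2$ and $\theta_3$ are not settled here. For $m=3$ and $q\ge4$, Corollary~\ref{c:iter} still gives all pairs $(s,\delta)\ne(3,1)$ that satisfy~\eqref{eq:main} and have kernel dimension at least $q+1$. However, Lemma~\ref{l:cells} needs $m\ge4$. In particular, the question~\cite[Problem~1]{SK} on ternary codes of length~$13$ with kernel dimension less than~$3$ remains open.
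\end{remark}

\end{document}
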